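\documentclass[a4paper,reqno,oneside,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb Z}

\title{A short proof that $K_r$-Bootstrap Percolation can last quadratically long}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textit{$K_r$-bootstrap percolation} some edges of $K_n$ are infected at the
start, and in every step each edge that is the last uninfected edge of a copy of
$K_r$ becomes infected. Balogh, Kronenberg, Pokrovskiy and Szab\'o showed that for
$r\geq 6$ and large $n$ this can go on for $n^2/2500$ steps, refuting a conjecture
of Bollob\'as, Przykucki, Riordan and Sahasrabudhe. We give a one-page proof of
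their theorem, which also raises the bound to $(1/48-o(1))n^2$. We run their
construction on two rings of triangles whose lengths have greatest common divisor
$3$; it is then enough to inspect the neighborhood of a single vertex. The same
approach gives a short proof of their almost quadratic bound for $r=5$.
\end{abstract}

\section{Introduction}

Graph-bootstrap percolation goes back to the work of Bollob\'as~\cite{weakSat} on
weak saturation in 1968. Its name is due to Balogh, Bollob\'as and
Morris~\cite{BBM}, who related it to the cellular automaton of Chalupa, Leath and
Reich~\cite{CLR} and studied it on random graphs.

We only consider the version for cliques. Given a \textit{starting graph}
$G_0\subseteq K_n$, the \textit{$K_r$-process} is the sequence $G_0,G_1,\dots$ in
which $G_t$ arises from $G_{t-1}$ by adding every pair that is the only non-edge of
$G_{t-1}$ in some set of $r$ vertices. The \textit{running time} is the least $t$
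with $G_{t+1}=G_t$. Bollob\'as asked for the value of $M_r(n)$, the largest running
time of the $K_r$-process on $n$ vertices.

Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} and, independently,
Matzke~\cite{Matzke} proved that $M_4(n)=n-3$ and that $M_r(n)$ is superlinear for
$r\geq 5$. It was conjectured in~\cite{BPRS} that $M_r(n)=o(n^2)$ for every fixed
$r$. Balogh, Kronenberg, Pokrovskiy and Szab\'o showed that this fails from $r=6$
on.

\begin{theorem}[\cite{BKPS}]\label{thm:BKPS}
If $r\geq 6$ and $n$ is sufficiently large, then $M_r(n)\geq n^2/2500$.
\end{theorem}

From above, Liu, Nie, Piga and Sch\"ulke~\cite{LNPS} recently obtained
$M_r(n)\leq\big(\frac{r-3}{r-2}+o(1)\big)\binom n2$.

We know of two proofs of the quadratic lower bound. Both build a long chain of
copies of $K_6$, each made of a triangle on the left and a triangle on the right.
In~\cite{BKPS} the triangles form two rings whose lengths differ by $20$. Unwanted
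cliques are excluded by a case analysis of the copies of $K_5$ and of the
intersections of the copies of $K_6$, which rests on a numerical lemma about
simultaneous congruences. Fabian, Morris and Szab\'o~\cite{FMS3} (see also the
sketch in~\cite[Section~2.3]{survey}) treat many other graphs as well with their
\textit{ladder chains}. They use two paths of triangles, superimpose chains whose
slopes are multiples of $4$, and connect these chains by a separate linking
procedure.

Our main result is a simpler proof, which gives the following stronger form of
Theorem~\ref{thm:BKPS}.

\begin{theorem}\label{thm:mainKr}
For all $r\geq 6$ and $n\geq r+24$ we have $M_r(n)\geq (n-r-11)^2/48$.
In particular, $M_r(n)\geq n^2/192$ whenever $n\geq 2r+24$.
\end{theorem}

The two rings are those of~\cite{BKPS}, and the observation that a copy of $K_6$
minus an edge has three vertices on each side is also used for ladder chains. The
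new point is to give the rings lengths $3p$ and $3p+3$. As $p$ and $p+1$ are
coprime, a single chain runs for quadratically many steps without repeating, so no
linking is needed. As both lengths are divisible by $3$, a triangle on one side is
matched only with every third triangle on the other, and these are pairwise
non-adjacent. This one fact replaces the numerical lemma and the analysis of copies
of $K_5$ and of intersections.

For $r=5$ the conjecture of~\cite{BPRS} is, to our knowledge, still open. Call a
set of integers \textit{$3$-AP-free} if $a+b=2c$ has no solution in it with
$a\neq b$, and let $r_3(n)$ be the maximum size of such a set in $\{1,\dots,n\}$.
Behrend~\cite{Behrend} proved that $r_3(n)\geq n^{1-O(1/\sqrt{\log n})}$. The
second theorem of~\cite{BKPS} is the bound $M_5(n)\geq nr_3(n)/1200$, and another
proof of $M_5(n)\geq n^{2-o(1)}$ is given in~\cite[Section~3]{survey}. Looking at
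neighborhoods of single vertices shortens the argument of~\cite{BKPS} here too.

\begin{theorem}\label{thm:mainK5}
For all $n\geq 5$ we have $M_5(n)\geq nr_3(n)/900$. Hence
$M_5(n)\geq n^{2-O(1/\sqrt{\log n})}$.
\end{theorem}

Section~\ref{sec:prelim} contains the standard passage from chains of cliques to
running times. Theorem~\ref{thm:mainKr} is proved in Section~\ref{sec:Kr}.
Section~\ref{sec:K5}, which is independent of it, proves Theorem~\ref{thm:mainK5}.

\section{Preliminaries}\label{sec:prelim}

Our graphs are defined by a list of $r$-element sets $Q_1,\dots,Q_m$, called
\textit{blocks}. Their \textit{$2$-skeleton} is the graph $G$ in which two vertices
are adjacent if some block contains both. A set of vertices is \textit{almost
complete} if at most one of its pairs is a non-edge of $G$. The following is a form
of the Key Lemma of~\cite{BKPS}, whose idea goes back to~\cite{BPRS}.

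\begin{lemma}[Key Lemma]\label{lem:key}
Let $r\geq 3$ and $m\geq 2$. Suppose that blocks $Q_1,\dots,Q_m$ and pairs
$f_0,\dots,f_m$, on at most $n$ vertices in total, satisfy the following.
\begin{itemize}
\item[(i)] Every almost complete set of $r$ vertices is a block.
\item[(ii)] $f_s\subseteq Q_t$ if and only if $s\in\{t-1,t\}$.
\end{itemize}
Then $M_r(n)\geq m$.
\end{lemma}

\begin{proof}
Adding isolated vertices preserves (i), so let $G$ have exactly $n$ vertices. By
(ii) the pairs $f_s$ are distinct edges of $G$. Put
$G_t=G-\{f_{t+1},\dots,f_m\}$ for $0\leq t\leq m$, and apply one step of the
process to $G_{t-1}$, where $1\leq t\leq m$. By (i), only a block can produce a new
edge. By (ii), the block $Q_s$ misses no edge if $s<t$, only $f_t$ if $s=t$, and
both $f_{s-1}$ and $f_s$ if $s>t$. So the step adds exactly $f_t$ and yields $G_t$.
Thus the process starting from $G_0$ runs for at least $m$ steps.
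\end{proof}

\section{Proof of Theorem~\ref{thm:mainKr} ($K_r$-Bootstrap Percolation for
$r\geq 6$).}\label{sec:Kr}

\begin{definition}[Two rings]\label{def:rings}
Let $p\geq 2$ and $m=3p^2$. Take \emph{left} vertices $x_i,y_i$ for $i\in\Z_{3p}$,
\emph{right} vertices $z_j,w_j$ for $j\in\Z_{3p+3}$, and a set $U$ of $r-6$ further
vertices, $12p+r$ vertices in all. For an integer $t$ let
$$A_t=\{x_{t-1},y_t,x_t\},\qquad B_t=\{z_{t-1},w_t,z_t\},\qquad f_t=\{x_t,z_t\}.$$
The blocks are $Q_t=A_t\cup B_t\cup U$ for $1\leq t\leq m$.
\end{definition}

On each side $G$ induces a ring: a cycle of length at least $6$ with a triangle
erected on each edge. So the only triangles within a side are the $A_t$ or the
$B_t$, and no two of them share an edge. We now verify the two conditions of the
Key Lemma.

\begin{claim}[Condition (i)]\label{cl:i}
Every almost complete set $S$ of $r$ vertices is a block.
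\end{claim}

\begin{proof}
Four vertices that span five edges contain two triangles with a common edge, so $S$
has at most three vertices on each side. Hence $S=A\cup B\cup U$ with a left triple
$A$ and a right triple $B$. At least one of them is a triangle. The two sides play
the same role below, so assume that $A=A_t$.

The right neighbors of $y_t$ are the vertices of the triangles $B_s$ with
$1\leq s\leq m$ and $A_s=A_t$; call these triangles the \textit{partners} of $A$.
They all satisfy $s\equiv t\pmod 3$, and the length of the right ring is divisible
by $3$. Therefore \textit{distinct partners are disjoint and have no edge between
them}.

If $y_t$ is adjacent to all of $B$, then $B$, being connected, is a partner.
Otherwise the one non-edge of $S$ joins $y_t$ to $B$. Then $B$ is a triangle with
two vertices adjacent to $y_t$, so it shares an edge with a partner and again
equals it. Thus $S=A_s\cup B_s\cup U=Q_s$ for some $1\leq s\leq m$.
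\end{proof}

\begin{claim}[Condition (ii)]\label{cl:ii}
For $0\leq s\leq m$ and $1\leq t\leq m$ we have $f_s\subseteq Q_t$ if and only if
$s\in\{t-1,t\}$.
\end{claim}

\begin{proof}
Clearly $f_{t-1},f_t\subseteq Q_t$. Conversely, if $f_s\subseteq Q_t$, then
$s\equiv a\pmod{3p}$ and $s\equiv b\pmod{3p+3}$ for some $a,b\in\{t-1,t\}$.
Reducing modulo $3$ gives $a=b$. So $s-a$ is divisible by
$\operatorname{lcm}(3p,3p+3)=3p(p+1)>m$, and hence $s=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainKr}]
Take $p=\lfloor (n-r)/12\rfloor\geq 2$, so that $12p+r\leq n$. The two claims and
Lemma~\ref{lem:key} give $M_r(n)\geq 3p^2\geq (n-r-11)^2/48$. If $n\geq 2r+24$,
then $n-r-11\geq n/2$, which gives the second bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:mainK5} ($K_5$-Bootstrap Percolation).}
\label{sec:K5}

As in~\cite{BKPS}, we take one chain for each element of a $3$-AP-free set and link
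the chains through new vertices. We make the chains long enough that the end of one
has no edge to the start of the next. Then two blocks suffice for a link, and no
chain has to be pruned.

\begin{definition}[Linked chains]\label{def:chains}
Let $k\geq 1$ and let $D\subseteq\{0,\dots,k-1\}$ be $3$-AP-free with $|D|=r_3(k)$.
Take vertices $x_0,\dots,x_{6k}$, $y_1,\dots,y_{9k-3}$ and $z_0,\dots,z_{12k-6}$.
For $d\in D$ define the pairs $f_{i,d}=\{x_i,z_{i+6d}\}$ for $0\leq i\leq 6k$ and
the \emph{main blocks}
$$Q_{i,d}=f_{i-1,d}\cup f_{i,d}\cup\{y_{i+3d}\}\qquad(1\leq i\leq 6k).$$
For any two consecutive elements $d<d'$ of $D$ take four \emph{new} vertices,
namely a pair $g_d$ and vertices $u_d,v_d$, and add the \emph{link} consisting of
the two blocks
$$f_{6k,d}\cup g_d\cup\{u_d\}\qquad\text{and}\qquad g_d\cup f_{0,d'}\cup\{v_d\}.$$
\end{definition}

There are at most $31k$ vertices and at least $6k\,r_3(k)$ blocks. The links create
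no additional edge among the old vertices. So the $y$'s are pairwise non-adjacent,
two $x$'s or two $z$'s can be adjacent only if their indices are consecutive, and
\begin{equation}\label{eq:slope}
x_iz_j\in E(G)\quad\Longrightarrow\quad |j-i-6d|\leq 1\ \text{ for some } d\in D.
\end{equation}
In particular, the two blocks of a link meet only in $g_d$, and there is no edge
between $f_{6k,d}=\{x_{6k},z_{6k+6d}\}$ and $f_{0,d'}=\{x_0,z_{6d'}\}$. Indeed, the
two $x$-indices differ by at least $6$, as do the two $z$-indices, and
\eqref{eq:slope} applies because $6d'-6k\leq -6$ and $6k+6d\geq 6k$.

\begin{claim}[Triangles]\label{cl:three}
No three vertices lie in two different blocks.
\end{claim}

\begin{proof}
Any three vertices of a linking block include a new vertex. This vertex lies only
in blocks of its own link, and those share just two vertices. Any three vertices of
$Q_{i,d}$ include two that are named by different letters. Their index difference
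is $3d$ or $3d+1$ (from $x$ to $y$), $3d-1$ or $3d$ (from $y$ to $z$), or within
$1$ of $6d$ (from $x$ to $z$), so it determines $d$. Finally, distinct main blocks
with the same $d$ share at most two vertices.
\end{proof}

\begin{claim}[Copies of $K_4$]\label{cl:four}
Every clique $K$ of four vertices lies in a block.
\end{claim}

\begin{proof}
If $K$ contains a new vertex, then $K$ lies in the union of the two blocks of a
link. There is no edge between $f_{6k,d}\cup\{u_d\}$ and $f_{0,d'}\cup\{v_d\}$, so
$K$ lies in one of them.

Suppose that $y_h\in K$. The blocks containing $y_h$ have the form
$\{y_h\}\cup N_d$, where $d\in D$ and
$$N_d=\{x_{h-3d-1},\,x_{h-3d},\,z_{h+3d-1},\,z_{h+3d}\}.$$
It suffices to show that there is no edge between $N_d$ and $N_{d'}$ for
$d\neq d'$. Such an edge cannot join two $x$'s or two $z$'s, as their indices
differ by at least $2$. If it is $x_iz_j$, then $j-i$ is within $1$ of $3(d+d')$
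and, by \eqref{eq:slope}, within $1$ of $6d''$ for some $d''\in D$. This forces
$d+d'=2d''$, contrary to the choice of $D$.

In the remaining case $K=\{x_{i-1},x_i,z_{j-1},z_j\}$. By \eqref{eq:slope}, each of
$j-i-1$, $j-i$ and $j-i+1$ is within $1$ of $6d$ for some $d\in D$. Hence $j-i=6d$
with $d\in D$, and $K\subseteq Q_{i,d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainK5}]
An almost complete set of five vertices is the union of two $4$-cliques with three
common vertices. By Claims~\ref{cl:four} and~\ref{cl:three} these lie in one and
the same block, so condition (i) of the Key Lemma holds.

For (ii), go through $D$ in increasing order and list
$f_{0,d},f_{1,d},\dots,f_{6k,d},g_d$ for each $d$, omitting $g_d$ for the last one.
The listed pairs are distinct, and the blocks correspond to the consecutive terms
of the list, each block containing its two terms. No block contains a third listed
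pair. This is clear for linking blocks, and $f_{j,d'}\subseteq Q_{i,d}$ implies
$j\in\{i-1,i\}$ and $|6d'-6d|\leq 1$, so $d'=d$.

Lemma~\ref{lem:key} now gives $M_5(n)\geq 6k\,r_3(k)$ whenever $n\geq 31k$. For
$n\geq 31$ choose $k=\lfloor n/31\rfloor$. Then $n\leq 61k$, and covering
$\{1,\dots,n\}$ by $61$ intervals of length $k$ shows that
$r_3(n)\leq 61r_3(k)$. Therefore
$$M_5(n)\geq \frac{6}{61^2}\,nr_3(n)\geq\frac{nr_3(n)}{900}.$$
For $5\leq n\leq 30$ we have $nr_3(n)/900\leq 1\leq M_5(n)$. The second assertion
of the theorem follows from Behrend's bound.
\end{proof}

\end{document}
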